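\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\X}{\mathbb{X}_*}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
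\newcommand{\ul}{\underline}
\newcommand{\wh}{\widehat}
\newcommand{\bsl}{\backslash}
\newcommand{\ldl}{{}_{\sL}D_{\sL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\DM}{DM}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\uHom}{\underline{\Hom}}

\title{Motivic endoscopy for affine Hecke categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the endoscopic equivalence for the neutral block of the affine monodromic Hecke category for integral motives over $\Z[1/n,\zeta_n]$, where $n$ is the order of the monodromy. As a consequence it holds, as a monoidal equivalence of stable $\infty$-categories, after any base change and in any sheaf theory that receives a realization from motives. This includes mixed Hodge modules, and integral or modular $\ell$-adic sheaves over fields that need not be algebraically closed. We also show that the corresponding statement for all blocks is false for motives.
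\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Hecke category}
Let $G$ be a split connected reductive group with maximal torus $T$, loop group $\mathbf{G_K}$ and Iwahori subgroup $\mathbf I$. A rank one character sheaf $\sL$ on $T$ determines a monoidal category $\ldl$. Its objects are the complexes on $\mathbf{G_K}$ that transform by $\sL$ under $\mathbf I$ on both sides. The coroots on which $\sL$ is trivial are the coroots of a second split group $H$ with maximal torus $T$, the endoscopic group. In general $H$ does not embed in $G$.

Li \cite{Li} identified the neutral block $\ldl^\circ$ with the neutral block of the ordinary affine Hecke category of $H$, for mixed $\overline{\Q}_\ell$-sheaves over a finite field. This extended the theorem of Lusztig and Yun \cite{LY} for reductive groups. Dhillon, Li, Yun and Zhu \cite{DLYZ} have since treated all blocks, twisted loop groups, central extensions, and integral and modular coefficients, over an algebraically closed base field. Sandvik \cite{Sa1,Sa2} has treated parity sheaves over $\C$. See also \cite{EE} for the universal monodromic category of a complex Kac--Moody group, and \cite{Et} for reductive groups with applications to Jordan decomposition.

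These results leave open whether the equivalence is motivic. The question is not formal. Over a cyclotomic field the morphism complexes between standard objects are mixed Tate motives. Extensions of Tate motives are detected neither by Betti sheaves nor by $\overline{\Q}_\ell$-sheaves over a finite field, and Betti realization is not conservative on integral Tate motives.

\subsection{Results}
Put $\Lambda=\Z[1/n,\zeta_n]$. We use this ring both as base and as coefficients. A character $\chi:\X(T)\to\mu_n(\Lambda)$ defines a Kummer motive $\sL$ on $T$. By a \emph{sheaf theory} we mean a six functor formalism with a realization from $\Lambda$-linear motives (Definition \ref{theory}). Motives themselves are the first example.

\begin{thm}\label{intro}
Let $G$, $\sL$ and $H$ be as above. Let $S$ be a noetherian $\Lambda$-scheme of finite dimension and $D$ a sheaf theory over $S$. There is a $D(S)$-linear monoidal equivalence of stable $\infty$-categories
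\[\Psi_D: D(\mathbf I_H\bsl \mathbf{H_K}/\mathbf I_H)^\circ\xrightarrow{\ \sim\ }\ldl^\circ\]
which matches the standard objects and the costandard objects. All the $\Psi_D$ are obtained by base change from one equivalence for integral motives over $\Spec\Lambda$.
\end{thm}

The precise version, Theorem \ref{main}, also allows central extensions with non-trivial central monodromy, and loop rotation. The next corollary lists some special cases.

\begin{cor}\label{real}
The equivalence holds for the bounded constructible categories in the following settings. In each of them it is perverse t-exact and matches the IC sheaves.
\begin{enumerate}
\item Mixed $\overline{\Q}_\ell$-sheaves over $\mathbb F_q$, where $n\mid q-1$.
\item Sheaves over any field $k$ that contains a primitive $n$-th root of unity. The coefficients are $\Z_\ell[\zeta_n]$ or $\mathbb F_\ell(\zeta_n)$, for any prime $\ell\nmid n$ invertible in $k$.
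\item Mixed Hodge modules over $\C$ with coefficients in $\Q(\zeta_n)$.
\end{enumerate}
\end{cor}

Case (1) gives an equivalence as in \cite[Theorem 1.1]{Li}, now independent of $\ell$ and $q$. To our knowledge the statements for motives and for Hodge modules are new even for reductive groups.

In view of \cite{DLYZ}, one would expect the restriction to the neutral block to be unnecessary, at least when $G$ has connected center. We disprove this in Proposition \ref{counter}. For $G=PSp_6$ and $H=PGL_4$, the natural statement for all blocks fails for motives and for Hodge modules. We do not treat non-split groups, or theories that are not linear over motivic cohomology, such as $K$-motives.

\subsection{Method of proof}
The proof in \cite{Li} rests on purity and the decomposition theorem, and the proof in \cite{DLYZ} on a Whittaker model. Neither is available for Tate motives over $\Spec\Lambda$, so we do without a Soergel functor.

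We first construct motivic versions of the free-monodromic tilting sheaves of Bezrukavnikov and Yun \cite{BY}. Their internal Homs are towers of flat mixed Tate motives. These form an ordinary category, so no higher coherences have to be checked.

We then compare the Betti realizations of these Homs for $G$ and $H$. Over the fraction field of the monodromy ring everything splits into standard objects. There the comparison is built from motivic braid isomorphisms, and is therefore equivariant for the motivic Galois group. To see that it preserves the integral lattices, we use localization in codimension one as in \cite{AJS}, and a form of Libedinsky's light leaves \cite{Lib}. Keeping track of a generic decomposition is also the basis of Abe's Hecke category \cite{Abe}. The reduction of a simple reflection of $H$ to one of $G$ by conjugation is taken from \cite{LY,Li}.

Finally we recover the $\infty$-categories from the tilting objects and pass from monodromic to equivariant objects, as is also done in \cite{DLYZ}. The idea of reaching other sheaf theories by a relative tensor product is suggested, for the Satake category, in the introduction of \cite{CHS}.

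\section{Notations and conventions}

\subsection{Sheaf theories}
Fix $n\ge 1$. Let $\Lambda=\Z[1/n,\zeta_n]\subset\C$, let $\K$ be its fraction field, and let $S_0=\Spec\Lambda$. For an $S_0$-scheme $X$, let $\DM(X)$ be the $\infty$-category of modules over Spitzweck's motivic cohomology spectrum with coefficients in $\Lambda$; see \cite{Spi} and \cite[\S2.1]{CHS}. Structure morphisms are denoted by $\pr$.

\begin{defn}\label{theory}
Let $S$ be a noetherian $S_0$-scheme of finite dimension. A \emph{sheaf theory} over $S$ consists of the following data.
\begin{enumerate}
\item A six functor formalism $D$ on separated $S$-schemes of finite type, with values in presentable stable $\infty$-categories. We require localization, $\mathbb A^1$-invariance, duality for smooth morphisms, and that every $f_*$ preserves colimits.
\item Colimit-preserving symmetric monoidal functors $\rho:\DM(X)\to D(X_S)$, coherently compatible with $f^*$ and $f_!$.
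\end{enumerate}
\end{defn}

Examples are motives with coefficients in a $\Lambda$-algebra, and the ind-completions of the constructible categories of $\ell$-adic sheaves \cite{CD}, of Betti sheaves \cite[\S2.1.2]{CHS}, and of mixed Hodge modules \cite{Tu}. We write $X\mapsto X_B$ for Betti realization with coefficients in $\Lambda$, at the given complex point of $S_0$.

For a small $\infty$-category $\mathcal X$, let $\wh{\mathcal X}$ be the category of pro-objects indexed by $\mathbb N$. We call these \emph{towers}, and we apply functors to them termwise.

\subsection{Tate motives}
Let $\sA\subset\DM(S_0)$ be the full subcategory of dualizable objects. Let $\sF\subset\sA$ consist of the iterated extensions of the $\Lambda(i)$, $i\in\Z$. It is closed under tensor products and duals.

Borel's computation of $K_*(\Lambda)\otimes\Q$ gives Beilinson--Soul\'e vanishing. Hence compact Tate motives over $S_0$ with coefficients in $\K$ carry a t-structure whose heart is Tannakian and generated by the $\K(i)$ \cite{Le,DG}. Betti realization is a fiber functor, and its group is an extension of $\gm$ by a pro-unipotent group. Let $\Gamma$ be the group of its $\K$-points, which is Zariski dense. For a compact Tate motive $M$, the group $\Gamma$ acts on $H^*(M_B)\otimes\K$, functorially and compatibly with tensor products.

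\begin{lem}\label{flat}
Let $M,M'\in\sF$. The space $\Map(M,M')$ is discrete. Betti realization identifies it with the set of $\Lambda$-linear maps $M_B\to M'_B$ that become $\Gamma$-equivariant over $\K$.
\end{lem}

\begin{proof}
We may assume $M=\Lambda$. Write $H^j(-)=\Hom(\Lambda,-[j])$, and let $l$ be a prime.

Motivic cohomology of a field with coefficients $\Z/l(i)$ vanishes in negative degrees. In characteristic zero it embeds in \'etale cohomology in degree zero. Both facts follow from the Beilinson--Lichtenbaum theorem \cite{Vo}, together with \cite{GL} in characteristic $l$. By the localization sequence for $S_0$, the group $H^j(\Lambda(i)/l)$ vanishes for $j<0$ and embeds in $\Lambda(i)_B/l$ for $j=0$. These two properties pass to extensions, so they hold for $M'/l$.

It follows that $H^j(M')$ is torsion-free for $j\le0$, and that $H^0(M')/l\to M'_B/l$ is injective. Rationally, $H^j(M')$ vanishes for $j<0$ and equals $(M'_B\otimes\K)^\Gamma$ for $j=0$. Hence $H^{j}(M')=0$ for $j<0$, and $H^0(M')$ is the saturated submodule $M'_B\cap(M'_B\otimes\K)^\Gamma$.
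\end{proof}

In particular $\wh\sF$ is an ordinary category, on which Betti realization is faithful.

\subsection{Rank one character sheaves}
Let $T$ be a split torus of rank $r$ over $S_0$, with cocharacter lattice $\X$. The map $[n]:T\to T$ is a Galois cover with group $\X/n$. Motives satisfy descent along it, because they have finite \'etale transfers and $n\in\Lambda^\times$. So each $\chi:\X\to\mu_n(\Lambda)$ cuts out an invertible multiplicative summand $\sL$ of $[n]_!\Lambda$. We call it a \emph{Kummer motive}. Since $[n]$ acts invertibly on the motive of $T$, we have $\pr_!\sL=0$ when $\chi\ne1$.

\subsection{Group theory}\label{groups}
We work with a group ind-scheme $\sG$ over $S_0$ and a subgroup $\sB=T\ltimes\sU$, where $\sU$ is split pro-unipotent. It comes with the Weyl group $(W,\Sigma)$ and the real roots $\Phi\supset\Phi^+$ of a generalized Cartan matrix, with root groups $U_\alpha$, and with coroots $\alpha^\vee\in\X$. We use the following properties.
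\begin{enumerate}
\item The space $\sG/\sB$ is ind-projective. It is stratified, according to the Bruhat order, by the $\sU$-orbits $\sB w\sB/\sB\cong\mathbb A^{\ell(w)}$. The multiplication $\sB v\sB\times^{\sB}\sB w\sB\to\sB vw\sB$ is an isomorphism when lengths add.
\item Suppose $J\subset\Sigma$ generates a finite group $W_J$. Then $P_J=\sB W_J\sB$ is the semidirect product of a split pro-unipotent group and a split reductive group $L_J\supset T$, whose root groups are the $U_\alpha$ with $\alpha\in\Phi_J$.
\item There is a subgroup $N\subset\sG(S_0)$, containing the $N_{L_J}(T)(S_0)$, which is an extension of $W$ by $T(S_0)$. A lift $\dot w\in N$ of $w$ conjugates $U_\alpha$ to $U_{w\alpha}$.
\end{enumerate}
Examples are reductive groups and the reduced neutral components of loop groups, with or without central extension and loop rotation \cite{Fa}.

For a Kummer motive $\sL$, put $\Phi_\sL=\{\alpha\in\Phi:\chi(\alpha^\vee)=1\}$. Let $W^\circ$ be the group generated by the corresponding reflections. By \cite{Dy} it is a Coxeter group, and its length function $\ell^\circ(w)$ counts the roots in $\Phi^+_\sL$ that $w$ makes negative. Let $\Sigma^\circ$ be its set of simple reflections, and $\alpha_s$ the positive root of $s\in\Sigma^\circ$. Underlined letters denote words in $\Sigma^\circ$, and $x\in W^\circ$ is the product of the word $\ul x$. The \emph{endoscopic datum} of $(\sG,\sL)$ consists of the Coxeter system $(W^\circ,\Sigma^\circ)$, the $W^\circ$-module $\X$, and the elements $\alpha_s^\vee\in\X$.

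\begin{lem}[{\cite{Li}}]\label{conj}
For $s\in\Sigma^\circ$ there is $x_s\in W$ such that $x_s^{-1}\alpha_s$ is a simple root of $\sG$ and $x_s^{-1}\Phi^+_\sL\subset\Phi^+$.
\end{lem}

\begin{proof}
Take a palindromic reduced expression $s=x\sigma x^{-1}$ with $\sigma\in\Sigma$. A positive root made negative by $x^{-1}$ is made negative by $s$, and it differs from $\alpha_s=x\alpha_\sigma$. So it is not in $\Phi_\sL$.
\end{proof}

A \emph{pinning} of $\alpha$ is a homomorphism $SL_2\to\sG$ that restricts to $\alpha^\vee$ on the diagonal torus and identifies the two root groups with $U_{\pm\alpha}$. Put $\mathsf w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and let $\theta$ be conjugation by $\mathrm{diag}(1,-1)$, so that $\theta(\mathsf w)=\mathsf w^{-1}$. For each $s\in\Sigma^\circ$ fix a pinning $\varphi_s$ of $\alpha_s$ and put $\dot s=\varphi_s(\mathsf w)$. The \emph{lift} of a word is the product of the $\dot s$ over its letters.

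\begin{lem}\label{sign}
Let $s,t\in\Sigma^\circ$ and $v\in W^\circ$ satisfy $v\alpha_t=\alpha_s$. Then the lift $\dot v$ of some reduced word for $v$ satisfies $\Ad(\dot v)\varphi_t\in\{\varphi_s,\varphi_s\theta\}$. The second case can occur only if $n$ is even.
\end{lem}

\begin{proof}
By \cite{BH}, $v$ is a length-additive product of elements that carry $\alpha_t$ through a sequence of simple roots, each factor having length $m-1$ in a standard dihedral subgroup of finite order $2m$. So we may assume that $v$ is such an element of $\langle t,z\rangle$, where $z\in\Sigma^\circ$.

A finite subgroup of $W$ is conjugate into a finite $W_J$. So the roots in the plane of $\alpha_t,\alpha_z$ form the root system $\Phi_2$ of a split reductive subgroup. Let $\Phi'\subset\Phi_2$ be the subsystem with base $\alpha_t,\alpha_z$.

The two pinnings of $\alpha_s$ differ by a scalar $c$ on $U_{\alpha_s}$. Any two choices of $(\varphi_t,\varphi_z)$ are conjugate under $T(\C)$, so $c$ does not depend on the choice. Taking pinnings over $\Z$ gives $c=\pm1$. If $\Phi'$ is closed, it is the root system of a subgroup, and $c=1$ by \cite[Proposition 9.3.5]{Spr}. Otherwise $\Phi'$ is the set of short roots in $G_2$ or $B_2$.

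For $G_2$, the short root groups generate a group of type $A_2$ in characteristic $3$. Thus $c\equiv1\pmod 3$, and $c=1$. For $B_2$, we may assume by symmetry that the long root $\gamma=\alpha_t-\alpha_z$ is positive. Since $t\gamma<0$, we have $\gamma\notin\Phi_\sL$. But $2\gamma^\vee=\alpha_t^\vee-\alpha_z^\vee$, so $\chi(\gamma^\vee)=-1$ and $n$ is even.
\end{proof}

\section{Affine monodromic Hecke categories}

\subsection{Construction of $\ldl$}
Let $\sD=D(\sU\bsl\sG/\sU)$ be the colimit of the categories of $\sU$-equivariant objects on finite closed unions of strata in $\sG/\sU$. It is a monoidal $\infty$-category under convolution, defined by $!$-pushforward of the twisted product (compare \cite{CHS2}). \emph{We write convolution as juxtaposition}, both for objects and for an object with a morphism. The unit $\one$ is the skyscraper at the base point. The closed stratum $i:T\to\sG/\sU$ makes $D(T)$ a monoidal subcategory.

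For $\dot w\in N$, let $K(\dot w)$ be the extension by zero of $\Lambda(\ell(w))[\ell(w)]$ from $\sU\dot w\sU/\sU$. The extensions by zero from the stratum $w$ are the objects $K(\dot w)F\cong w(F)K(\dot w)$ with $F\in D(T)$. We have $K(\dot v)K(\dot w)\cong K(\dot v\dot w)$ when lengths add. Moreover
\begin{equation}\label{stalk}
i^*\big(K(\dot w^{-1})K(\dot w)\big)\cong\one(\ell(w)),\qquad i^*\big(K(\dot w^{-1})K(\dot v)\big)=0\quad(v\ne w).
\end{equation}
Indeed, the fiber of the multiplication map over $t\in T$ is $\mathbb A^{\ell(w)}$ if $\dot wt=\dot v$, and is empty otherwise.

Put $A=A_\sL=\sL\otimes\pr^!\Lambda\in D(T)$, and $\mu(F)=\pr_!(F\otimes\sL^{-1})$ for $F\in D(T)$. The functor $\mu$ is monoidal, and $\mu(A)=(\Lambda\oplus\Lambda(1)[1])^{\otimes r}$ is the motive of $T$. The projection formula and adjunction give
\begin{equation}\label{mellin}
FA\cong\mu(F)\otimes A,\qquad \Map(F,M\otimes A)\simeq\Map(\mu(F),M)\quad(M\in D(S)).
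\end{equation}

Since $\sL$ is multiplicative, $A$ is an algebra. Convolution with it is the $!$-averaging monad for $(T,\sL)$. Thus the category $\ldl$ of $(\sB,\sL)$-biequivariant objects is the category of $A$-bimodules in $\sD$, and its convolution is the tensor product over $A$. The underlying object of a bimodule is its pullback to $\sG/\sU$, twisted by $(r)[2r]$.

The \emph{neutral block} $\ldl^\circ$ consists of the bimodules whose underlying object lies in the localizing subcategory generated by the $M\otimes K(\dot w)A$, for $M\in D(S)$ and $w\in W^\circ$. For an object of bounded support, this says that its stalks vanish outside $W^\circ$, as in \cite{Li}.

Let $\dot w$ be the lift of a reduced word for $w\in W^\circ$. Consider the rank one equivariant object on the stratum $w$ with stalk $\Lambda[\ell(w)]\big(\frac{\ell(w)-\ell^\circ(w)}2\big)$ at $\dot w$. The twist is an integer because reflections have odd length. The $!$-extension and $*$-extension of this object are the \emph{standard} and \emph{costandard} objects $\Delta(w)_\sL$ and $\nabla(w)_\sL$.

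From here to the end of Section \ref{sectcomp} we take $D=\DM$ over $S_0$.

\subsection{The free-monodromic unit}
Let $\omega=\Lambda_{\gm}(1)[2]$. For $0\ne\lambda\in\X$, put $\kappa_\lambda=\lambda_!\omega\otimes\sL$, and let $h_\lambda$ be the fiber of the natural map $\one\to\kappa_\lambda$. Fix a basis $\lambda_1,\dots,\lambda_r$ of $\X$, so that $A=\kappa_{\lambda_1}\cdots\kappa_{\lambda_r}$. Let $\delta_k$ be the convolution of the cones of the $r$ maps $h_{\lambda_j}^{k}\to\one$. The tower $\delta=\delta_\sL=(\delta_k)_{k\ge1}$ is a version of Beilinson's logarithm sheaf. It receives a map from $\one$. Put $\sI_\lambda=h_\lambda\delta$.

Let $R\subset\wh R$ be the completions of $\Lambda[\X]\subset\K[\X]$ at the augmentation ideals. Put $a_\lambda=e^\lambda-1$ and $I_k=(a_{\lambda_1}^k,\dots,a_{\lambda_r}^k)\subset R$.

\begin{lem}\label{unit}
\begin{enumerate}
\item The object $\delta_k$ is an iterated extension of one copy of $A$ and of objects $A(j)$ with $j>0$.
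\item The map $Y\to\delta Y$ is an isomorphism for every tower $Y$ in the thick subcategory generated by $\sA\otimes A$. Hence $\one\to\delta$ is the universal map to such a tower, and does not depend on the basis.
\item We have $\RHom(\delta_B,\delta_B)=R$. The realization of $\sI_\lambda\to\delta$ is isomorphic to $a_\lambda:\delta_B\to\delta_B$.
\item If $n$ is even and $\chi(\lambda)=1$, then the translate of $\delta$ by $\lambda(-1)$ is isomorphic to $\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\mu(\one)\to\mu(\kappa_\lambda)=\Lambda\oplus\Lambda(1)[1]$ is the first inclusion. So $\mu(h_\lambda)=\Lambda(1)$, and $\mu(h_\lambda)\to\mu(\one)$ is zero. The cone of $h_\lambda^{k+1}\to h_\lambda^k$ is $h_\lambda^k\kappa_\lambda\cong\kappa_\lambda(k)$, which gives (1). The towers $(\mu(h^k_\lambda))_k$ are pro-zero, so $\mu(\one)\to\mu(\delta)$ is an isomorphism. Together with \eqref{mellin} this gives (2).

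For (3), identify complexes of $\Lambda[\X]$-modules with locally constant complexes on $T(\C)$, tensored with $A_B$. Convolution becomes the derived tensor product over $\Lambda[\X]$, and convolution with $\kappa_\lambda$ takes the cone of $a_\lambda$. Statement (2) also holds for Betti sheaves. It identifies $\delta_B$ with the tower $(R/I_k)_k$, and (3) follows.

For (4), first let $T=\gm$ with $\sL$ trivial. Since $2\in\Lambda^\times$, the map $[2]$ acts invertibly on the motive of $\gm$. So $[2]^*$ is an autoequivalence of the stable subcategory generated by the constant Tate motives. Hence $\delta_{\gm}$ is a pullback along $[2]$, and is invariant under translation by $-1$. The general case follows, because $(\lambda_!\delta_{\gm})\delta\cong\delta$ by \eqref{mellin}.
\end{proof}

A \emph{line object} is a Tate twist of a convolution of objects $\sI_\lambda$ and of translates of $\delta$ by elements $\alpha^\vee(\pm1)$, $\alpha\in\Phi_\sL$. Line objects are permuted by $W^\circ$. A line object $E$ satisfies $E_B\cong\delta_B$, and $\mu(E)\cong\Lambda(j)$ for some $j$.

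\section{Convolution product}

A pinning $\varphi$ of a simple root $\alpha$ of $\sG$ gives a finite map $SL_2/U\to\sG/\sU$. Pushforward along it is a monoidal functor $\varphi_!$.

\begin{lem}\label{quad}
For $\dot\sigma=\varphi(\mathsf w)$ there is a distinguished triangle
\[K(\dot\sigma^{-1})(\alpha^\vee_!\omega)[-1]\to K(\dot\sigma^{-1})K(\dot\sigma)\to\one(1).\]
\end{lem}

\begin{proof}
We may assume $\sG=SL_2$. The middle term is the $!$-pushforward of $\Lambda(2)[2]$ along the map $\mathbb A^2\to SL_2/U=\mathbb A^2\setminus0$ given by $(x,y)\mapsto(1-xy,-y)$. This map sends $\{y\ne0\}$ isomorphically onto the open stratum, and contracts the line $y=0$ to the base point.
\end{proof}

For any Kummer motive $\sL$, put $\wh\Delta(\dot w)_\sL=K(\dot w)\delta_\sL\cong\delta_{w\sL}K(\dot w)$. We omit the subscript when the context determines it.

\begin{lem}\label{prod}
Suppose that no $\alpha\in\Phi^+_\sL$ satisfies both $w\alpha<0$ and $vw\alpha>0$. Then
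\[\wh\Delta(\dot v)_{w\sL}\,\wh\Delta(\dot w)_\sL\cong\wh\Delta(\dot v\dot w)_\sL\Big(\tfrac{\ell(v)+\ell(w)-\ell(vw)}2\Big).\]
\end{lem}

\begin{proof}
We use induction on $\ell(v)$. Write $v=v'\sigma$ with $\sigma\in\Sigma$ and $v\alpha_\sigma<0$. The pair $(v',\sigma w)$ again satisfies the hypothesis. Indeed, a root $\alpha$ violating it would have $w\alpha=\alpha_\sigma$, and hence $vw\alpha<0$. So it suffices to prove the formula for the pair $(\sigma,w)$.

This is clear if $\sigma w>w$. Otherwise $\alpha=-w^{-1}\alpha_\sigma$ is positive, with $w\alpha<0$ and $vw\alpha>0$. So $\alpha\notin\Phi_\sL$, that is, $\alpha_\sigma\notin\Phi_{\sigma w\sL}$. Then $(\alpha^\vee_{\sigma!}\omega)\delta_{\sigma w\sL}=0$ by \eqref{mellin}. Lemma \ref{quad} gives $K(\dot\sigma^{-1})K(\dot\sigma)\delta_{\sigma w\sL}\cong\delta_{\sigma w\sL}(1)$, which is what we need.
\end{proof}

For $s\in\Sigma^\circ$, fix a lift $\dot x_s$ of the element in Lemma \ref{conj}, and put $\xi_s=\wh\Delta(\dot x_s)_{x_s^{-1}\sL}$. By Lemma \ref{prod} it has the inverse $\xi_s^{-1}=\wh\Delta(\dot x_s^{-1})_\sL(-\ell(x_s))$. Define
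\[\Delta_s=\xi_s\,\wh\Delta(\dot x_s^{-1}\dot s\dot x_s)\,\xi_s^{-1},\qquad \Delta_{(s_1,\dots,s_k)}=\Delta_{s_1}\cdots\Delta_{s_k}.\]
For a reduced word $\ul w$ with lift $\dot w$, Lemma \ref{prod} gives
\begin{equation}\label{delta}
\Delta_{\ul w}\cong\wh\Delta(\dot w)_\sL\Big(\tfrac{\ell^\circ(w)-\ell(w)}2\Big).
\end{equation}
By Lemma \ref{sign}, the lifts of the two sides of a braid relation are equal, or else $n$ is even and they differ by some $\alpha_s^\vee(-1)$. By Lemma \ref{unit}(4), the isomorphism class $\Delta_w$ of $\Delta_{\ul w}$ therefore depends only on $w$.

Let $\sM\subset\sD$ be the thick subcategory generated by $\sA\otimes\Delta_wA$ for $w\in W^\circ$. Let $\sC$ be the thick subcategory generated by $\sM$ and $\sA\otimes\one$.

\begin{lem}\label{monoidal}
The category $\sC$ is monoidal and $\sM$ is an ideal in it. The category $\wh\sM$ is an $\wh\sA$-linear monoidal $\infty$-category with unit $\delta$. The functor $L:\wh\sC\to\wh\sM$, $X\mapsto\delta X$, is $\wh\sA$-linear and monoidal, and restricts to the identity on $\wh\sM$.
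\end{lem}

\begin{proof}
By \eqref{mellin}, $\sM$ is stable under convolution with $A$, with the $\kappa_\lambda$, and with line objects. If $sw>w$, then $\Delta_s\Delta_wA\cong\Delta_{sw}A$. If $sw<w$, then $\Delta_s\Delta_wA\cong\Delta_s\Delta_s\Delta_{sw}A$. By Lemma \ref{quad}, $\Delta_s\Delta_s$ is an extension of a line object by $\Delta_s\kappa_{\alpha_s^\vee}[-1]$. So in both cases $\Delta_s\Delta_wA\in\sM$. This proves the first assertion.

By Lemma \ref{unit}(2), both $X\mapsto\delta X$ and $X\mapsto X\delta$ are left adjoint to the inclusion $\wh\sM\subset\wh\sC$. So the class of maps inverted by $L$ is stable under convolution on either side, and under the action of $\wh\sA$. A localization with this property inherits the monoidal and linear structures \cite[Proposition 2.2.1.9]{HA}.
\end{proof}

\section{Tilting objects}

\subsection{Rank one}
In this subsection $\sG=SL_2$ and $\sL$ is trivial. Put $a=a_{\alpha^\vee}$, $\sI=\sI_{\alpha^\vee}$, $\Delta=\wh\Delta(\mathsf w)$ and $\Delta^-=\wh\Delta(\mathsf w^{-1})$. Let $j$ be the inclusion of the open stratum, and put $\nabla=j_*j^*\Delta$. The terms of this tower are iterated extensions of shifted twists of $j_*\Lambda$. By the Gysin triangle they lie in $\sM$.

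\begin{lem}\label{inverse}
We have $\Delta^-\nabla\cong\delta(1)\cong\nabla\Delta^-$, and there is a distinguished triangle $\Delta\to\nabla\to A$.
\end{lem}

\begin{proof}
The cone of $\Delta\to\nabla$ lives on the closed stratum. Its convolution with $K(\mathsf w^{-1})$ is therefore extended by zero from the open stratum. So $i^*(\Delta^-\nabla)\cong i^*(\Delta^-\Delta)\cong\delta(1)$.

Up to a shift and a twist, the stalk of $K(\mathsf w^{-1})(j_*\Lambda)$ at $\mathsf w$ is $\pr_!j'_*\Lambda$, where $j':\gm\to\mathbb A^1$ is the inclusion. This vanishes because the Gysin map $\Lambda(-1)[-2]\to\pr_!\Lambda_{\mathbb A^1}$ is an isomorphism. By equivariance, $j^*(\Delta^-\nabla)=0$. This proves the first isomorphism, and the second is symmetric.

Lemma \ref{quad} gives a triangle $\Delta^-A[-1]\to\Delta^-\Delta\to\delta(1)$. Convolving it with $(\Delta^-)^{-1}$ gives the last assertion.
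\end{proof}

Define $\sT=\nabla\times_A\delta$. It sits in two distinguished triangles
\begin{equation}\label{tilt}
\Delta\to\sT\xrightarrow{\pi}\delta,\qquad \sI\xrightarrow{\eta}\sT\xrightarrow{p}\nabla,
\end{equation}
and $\pi\circ\eta$ is the natural map. We identify $\sI_B$ with $\delta_B$ so that $\pi\circ\eta=a$.

\begin{lem}\label{rankone}
If $n$ is even, then $\theta_!\sT\cong\sT$. For every $n$, the following hold in Betti realization.
\begin{enumerate}
\item There is a pairing $b:\sT\sT\to\delta$ exhibiting $\sT$ as its own dual.
\item There is a map $d:\sT\to\sT\sT$ such that $(p\sT)\circ d:\sT\to\nabla\sT$ is an isomorphism.
\item There is a map $\psi_0:\Delta\Delta\to\delta$ whose cone is killed by $a$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\Hom^*(\delta,\nabla)=0=\Hom^*(\Delta,\delta)$. So $\Ext^1(\delta,\Delta)=\Hom(\delta,A)=\Lambda$, and the first triangle in \eqref{tilt} is classified by a generator. This property determines $\sT$ up to isomorphism. If $n$ is even, then $\theta_!\Delta=\Delta^-\cong\Delta$ by Lemma \ref{unit}(4), and hence $\theta_!\sT\cong\sT$.

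Now pass to Betti realization, where $\Delta^-\cong\Delta$ and $\nabla\cong\Delta^{-1}$. We have $\Ext^1(\nabla,\delta)=\Ext^1(A,\delta)=R/a$, and the second triangle is classified by a generator. This too determines $\sT$. As an extension of invertible objects, $\sT$ is dualizable. If we dualize the first triangle, or convolve it with $\nabla$, we get an extension of $\nabla$ by $\delta$ classified by a generator. So $\sT^\vee\cong\sT\cong\nabla\sT$, which gives (1).

The two triangles show that $\Ext^1(\sT,\sT)=0$. The fiber of $p\sT$ is $\sT$, so an isomorphism $\sT\to\nabla\sT$ lifts along $p\sT$. This gives (2). Statement (3) is Lemma \ref{quad}.
\end{proof}

\subsection{Bott--Samelson objects}
Return to a general pair $(\sG,\sL)$. For $s\in\Sigma^\circ$ define
\[\Xi_s:\wh\sM(SL_2)\to\wh\sM,\qquad X\mapsto\xi_s\,\big((\Ad(\dot x_s^{-1})\varphi_s)_!X\big)\,\xi_s^{-1}.\]
Since $\chi(\alpha_s^\vee)=1$, this functor preserves the unit, by \eqref{mellin}. It is monoidal and $\wh\sA$-linear, and it sends $\Delta$ to $\Delta_s$ and $\sI$ to $\sI_{\alpha_s^\vee}$. We denote other images under $\Xi_s$ by a subscript, as in $\sT_s,\nabla_s,\pi_s,\eta_s,p_s,b_s,d_s$ and $a_s=a_{\alpha_s^\vee}$.

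The objects $\Delta_s$ and $\nabla_s$ are invertible, and their products in either order are line objects. We define $\sT_{\ul x}$ and $\nabla_{\ul x}$ by convolution. We write $\nabla_w$ for $\nabla_{\ul w}$ with $\ul w$ reduced. It is inverse to $\Delta_{w^{-1}}$ up to an invertible line object. As in rank one, in Betti realization we have
\begin{equation}\label{ext}
\Hom(\delta,\Delta_s)=0,\qquad\Ext^1(\delta,\Delta_s)=R/a_s,
\end{equation}
and the class of $\sT_s$ generates the second group.

\begin{lem}\label{move}
If $s,t\in\Sigma^\circ$ and $v\in W^\circ$ satisfy $v\alpha_t=\alpha_s$, then $\Delta_v\sT_t\cong\sT_s\Delta_v$.
\end{lem}

\begin{proof}
Let $\sigma=x_s^{-1}sx_s$ and $\tau=x_t^{-1}tx_t$. Choose $\dot v$ as in Lemma \ref{sign} and put $\dot z=\dot x_s^{-1}\dot v\dot x_t$, so that $z\alpha_\tau=\alpha_\sigma$. By Lemma \ref{prod}, $\xi_s^{-1}\Delta_v\xi_t$ is a Tate twist of $\wh\Delta(\dot z)$.

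Let $X$ be a $\sU$-biequivariant object on $P_\tau$, and let $X'$ be its transport to $P_\sigma$ along $\Ad(\dot z):L_\tau\to L_\sigma$. Multiplication identifies both $\sU\dot z\sU\times^{\sU}P_\tau$ and $P_\sigma\times^{\sU}\sU\dot z\sU$ with $Y=\sB z\sB\cup\sB z\tau\sB$. So $K(\dot z)X$ and $X'K(\dot z)$ are extended by zero from $Y$, and have the same restriction to $\dot zL_\tau=L_\sigma\dot z$. Now $Y$ is the product of an affine space in $\sU$, of $\dot zL_\tau$, and of the pro-unipotent radical of $P_\tau$. Hence a $\sU$-biequivariant object on $Y$ is the pullback of its restriction to $\dot zL_\tau$. Thus $K(\dot z)X\cong X'K(\dot z)$.

It follows that $\Delta_v\sT_t$ is isomorphic to $\Xi_s(\sT)\Delta_v$, or that $n$ is even and it is isomorphic to $\Xi_s(\theta_!\sT)\Delta_v$. We conclude by Lemma \ref{rankone}.
\end{proof}

A \emph{Bott--Samelson object} is a convolution of objects $\sT_s$ and $\sI_\lambda$. An object has a \emph{$\Delta$-flag} if it is an iterated extension of objects $\Delta_wE$, with $E$ a line object. We define $\nabla$-flags in the same way.

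\begin{lem}\label{flags}
Right convolution with $\sT_s$ or $\sI_\lambda$ preserves both kinds of flags. Hence Bott--Samelson objects have both. For $\ul w$ reduced, the fiber of the product $p_{\ul w}:\sT_{\ul w}\to\nabla_{\ul w}$ of the maps $p_s$ has a $\nabla$-flag.
\end{lem}

\begin{proof}
Line objects can be moved past $\Delta_w$ and $\nabla_w$, so it suffices to consider $\Delta_w\sT_s$ and $\nabla_w\sT_s$. If $ws>w$, the first triangle in \eqref{tilt} gives a $\Delta$-flag on $\Delta_w\sT_s$. If $ws<w$, write $\Delta_w=\Delta_{ws}\Delta_s$ and use the second triangle. For $\nabla_w\sT_s$, exchange the roles of the two triangles. The last claim follows by induction from the factorization $\sT_{\ul u}\sT_s\to\nabla_{\ul u}\sT_s\to\nabla_{\ul u}\nabla_s$.
\end{proof}

\subsection{Internal Homs}
For $X,Y\in\wh\sM$, let $\uHom(X,Y)\in\wh\sA$ be the object representing $M\mapsto\Map(M\otimes X,Y)$, when it exists. Write $\Hom_B(X,Y)=\Hom(X_B,Y_B)$. It is an $R$-module through the left unit. Left convolution with $\Delta_w$ is semilinear for the action of $w$ on $R$.

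Let $\sN\subset\wh\sM$ be the stable subcategory generated by the objects $\Delta_wE$, with $E$ a line object. By Lemmas \ref{quad} and \ref{inverse}, it is monoidal and contains $\Delta_s^{-1}$ and $\sT_s$.

\begin{prop}\label{hom}
Let $X,Y\in\sN$.
\begin{enumerate}
\item The complex $\RHom(X_B,Y_B)$ is perfect over $R$. The object $\uHom(X,Y)$ is the tower of the compact Tate motives $\uHom(X,\delta_kY)$, and these realize to $R/I_k\otimes^L_R\RHom(X_B,Y_B)$.
\item We have $\uHom(X,M\otimes Y)\cong M\otimes\uHom(X,Y)$ for $M\in\wh\sA$.
\item If $X$ has a $\Delta$-flag and $Y$ has a $\nabla$-flag, then $\uHom(X,\delta_kY)\in\sF$, and $\RHom(X_B,Y_B)$ is a finite free $R$-module in degree zero. Both vanish if $X=\Delta_v$ and $Y=\nabla_w$ with $v\ne w$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\Delta_w$ is invertible, \eqref{mellin} gives
\begin{equation}\label{homformula}
\uHom(X,M\otimes\Delta_wA)\cong M\otimes\mu\big(i^*(\Delta_w^{-1}X)\big)^\vee\qquad(M\in\sA).
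\end{equation}
Here $i^*(\Delta_w^{-1}X)$ is built from line objects by cones and shifts, so its image under $\mu$ is a compact Tate motive. The same formula holds in Betti realization. By Lemma \ref{unit}(1), $\delta_kY$ is built from Tate twists of the $\Delta_wA$. Hence $\uHom(X,\delta_kY)$ is a compact Tate motive whose formation commutes with realization. Now $Y=\lim_k\delta_kY$, and $(\delta_kY)_B$ is the Koszul complex of $Y_B$ on the $a_{\lambda_j}^k$. Perfectness follows from the same reduction to line objects, together with Lemma \ref{unit}(3). This proves (1).

Statement (2) holds for dualizable $M$, and both sides commute with limits of towers.

For (3), let $E$ be a line object and let $F\in\wh\sM$ be supported on $T$. Then
\[\uHom(\Delta_vE,\nabla_wF)\cong\uHom\big(i^*(\nabla_w^{-1}\Delta_v)E,F\big).\]
By \eqref{stalk}, $i^*(\nabla_w^{-1}\Delta_v)$ is zero if $v\ne w$, and is a line object if $v=w$. For $F=A$ the result is therefore $0$ or some $\Lambda(j)$. For $F$ a line object, its Betti analog is $0$ or $R$. Statement (3) follows by taking extensions.
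\end{proof}

By (1), the group $\Gamma$ acts on
\[\wh R\otimes_R\Hom_B(X,Y)=\lim_kH^0\big(\uHom(X,\delta_kY)_B\otimes\K\big).\]
The action fixes the realizations of motivic maps. It is compatible with composition, with convolution and with the functors $\Xi_s$, since all of these come from maps of internal Homs. Its effect on $\wh R$ does not depend on $\sL$, because tensoring with a Kummer motive is a monoidal autoequivalence of $\DM(T)$.

Lemma \ref{unit}(1) gives $\wh R^{\,\Gamma}=\K$. By Lemma \ref{flat}, the motivic automorphism group of $\delta$ is therefore $\Lambda^\times$. The same holds for every invertible object, in particular for $\Delta_w$.

\section{Homomorphisms between standard objects}

Motivic isomorphisms between the $\Delta_{\ul w}$ are unique up to $\Lambda^\times$. We now remove this ambiguity. The tool is the analog of the embeddings of Verma modules, which also appear in \cite{Li}.

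We work in Betti realization. The objects $\Delta_vA$ are perverse up to one common shift, so there are no negative Ext groups between them. If $X$ is one of them, then $a_s$ acts on $X$ by zero. So $\eta_sX:X\to\sT_sX$ lifts uniquely to a map $\iota_{s,X}:X\to\Delta_sX$, and this lift is natural in $X$. For reduced words, define $\iota_{\ul w}:A\to\Delta_{\ul w}A$ by $\iota_\emptyset=\mathrm{id}$ and by the first formula below. The second then follows from naturality.
\begin{equation}\label{iota}
\iota_{s\ul w}=\iota_{s,\Delta_{\ul w}A}\circ\iota_{\ul w},\qquad \iota_{\ul v\,\ul w}=(\Delta_{\ul v}\iota_{\ul w})\circ\iota_{\ul v}.
\end{equation}

\begin{lem}\label{verma}
For $\ul w$ reduced, $\Hom_B(A,\Delta_{\ul w}A)$ is a free $\Lambda$-module with basis $\iota_{\ul w}$.
\end{lem}

\begin{proof}
Since $\Hom^*_B(A,\nabla_sA)=0$, the map $\eta_sA$ is a basis of $\Hom_B(A,\sT_sA)$. The group $\Hom_B(A,\Delta_sA)$ embeds in this one. This settles words of length one.

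Let $C_s$ be the cone of $\iota_s$. By \eqref{iota} and induction, it suffices to show that $\Hom_B^{\le0}(A,\Delta_wC_s)=0$ whenever $w\alpha_s>0$. Conjugating by $\xi_s$ and using Lemma \ref{prod}, we may assume that $s\in\Sigma$. Then $\sL$ extends to a multiplicative local system on $P_s$. The boundary map of its open-closed triangle is non-zero modulo every prime of $\Lambda$, so it is another basis of $\Hom_B(A,\Delta_sA)$. Hence $C_s$ is a shift of that local system.

It follows that $\Delta_wC_s$ is the extension by zero of a shifted local system from the preimage of an affine cell in $\sG/P_s$. It is perverse up to the common shift, and it is right equivariant for $P_s$ with respect to the extension of $\sL$. Its subobjects are equivariant as well, so none of them, except zero, is supported on $T$.
\end{proof}

Let $\ul w,\ul w'$ be reduced words for the same element. By Lemma \ref{verma} there is a unique \emph{motivic} isomorphism
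\[\beta:\Delta_{\ul w}\to\Delta_{\ul w'}\quad\text{with}\quad(\beta_BA)\circ\iota_{\ul w}=\iota_{\ul w'}.\]
These isomorphisms are closed under composition. By \eqref{iota} they are also closed under convolution, whenever the lengths add.

\begin{prop}\label{phi}
Let $\ul v$ be reduced, with $v\alpha_t=\alpha_s$. There is a motivic isomorphism $\phi:\Delta_{\ul v}\sT_t\to\sT_s\Delta_{\ul v}$ that induces the identity on the quotient $\Delta_{\ul v}$, and $\beta:\Delta_{\ul v}\Delta_t\to\Delta_s\Delta_{\ul v}$ on the fibers.
\end{prop}

\begin{proof}
Take $\phi$ from Lemma \ref{move}. Since $\Hom^*(\Delta_{vt},\Delta_v)=0$, it induces isomorphisms $\phi_0$ of the quotients and $\phi_1$ of the fibers. We have $\phi_0\in\Lambda^\times$, and we rescale $\phi$ so that $\phi_0=1$.

In Betti realization, both $\phi\circ(\Delta_{\ul v}\eta_t)$ and $\eta_s\Delta_{\ul v}$ lift the endomorphism $v(a_t)=a_s$ of $\Delta_{\ul v}$. By \eqref{ext} they are equal. Hence $(\phi_1A)\circ(\Delta_{\ul v}\iota_t)=\iota_{s,\Delta_{\ul v}A}$. Composing with $\iota_{\ul v}$ and using \eqref{iota} gives $(\phi_1A)\circ\iota_{\ul vt}=\iota_{s\ul v}$. Thus $\phi_1=\beta$.
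\end{proof}

\section{Comparison of Bott--Samelson objects}\label{sectcomp}

Let $(\sG',\sL')$ be a second pair, and fix an isomorphism between its endoscopic datum and that of $(\sG,\sL)$. Primes refer to the second pair.

\subsection{The generic category}
Let $Q\subset\wh Q$ be the fraction fields of $R\subset\wh R$. The objects of the category $\sQ$ are the finite direct sums of convolutions of objects $\Delta_s$, $\sT_s$ and $\sI_\lambda$. Its morphism spaces are $Q\otimes_R\Hom_B(X,Y)$.

This category is monoidal. Indeed, each of its objects realizes to an iterated extension of objects $\Delta_{\ul x}$. On $\Delta_{\ul x}$, the right action of a non-zero $f\in R$ is the left action of $x(f)$, so it becomes invertible over $Q$.

In $\sQ$ the maps $\sI_\lambda\to\delta$ are isomorphisms, and $\eta_s$ splits $\sT_s$ as $\delta\oplus\Delta_s$. Moreover $\Delta_s\Delta_s\cong\delta$ and $\Delta_s\cong\nabla_s$ over $Q$. By Proposition \ref{hom}(3), the space $\Hom_\sQ(\Delta_{\ul x},\Delta_{\ul y})$ therefore has dimension one if $x=y$, and is zero otherwise. The group $\Gamma$ acts semilinearly on the scalar extension $\wh Q\otimes\sQ$.

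\begin{lem}\label{psi}
In the category $\sQ$ for $SL_2$, there is an isomorphism $\psi:\Delta\Delta\to\delta$ with the following properties.
\begin{enumerate}
\item We have $\psi\Delta=\Delta\psi$.
\item Let $v\alpha_t=\alpha_s$. The isomorphism $\Delta_v\Delta_t\Delta_t\cong\Delta_s\Delta_s\Delta_v$ obtained by applying $\beta$ twice identifies $\Delta_v\psi_t$ with $\psi_s\Delta_v$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\psi_0\Delta=c\cdot\Delta\psi_0$ with $c\in Q^\times$, and let $\sigma$ be the reflection of $SL_2$. The maps $\psi_0\Delta\Delta$ and $\Delta\Delta\psi_0$ have the same composite with the isomorphism $\psi_0$, so they are equal. This gives $c\,\sigma(c)=1$. Replacing $\psi_0$ by $f\psi_0$ multiplies $c$ by $f/\sigma(f)$. So Hilbert's Theorem 90 provides a $\psi$ satisfying (1).

For (2), use $\phi$ from Proposition \ref{phi} to identify $\Delta_v\sT_t\Delta_v^{-1}$ with $\sT_s$. On the two generic summands this identification is given by $1$ and $\beta$. It carries $\psi_t$ to $c'\psi_s$ for some $c'\in Q^\times$, and we must show that $c'=1$.

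Since $v\alpha_t^\vee=\alpha_s^\vee$, the scalar $c'$ is the same for all non-zero multiples of $\psi$, even over $\wh Q$. The group $\Gamma$ permutes these multiples and fixes $\phi$. So $c'$ is $\Gamma$-invariant.

The identification carries $b_t$ to a second perfect pairing on $(\sT_s)_B$. This pairing equals $b_s\circ(u\sT_s)$ for an automorphism $u$ of $(\sT_s)_B$. Let $u_0,u_1\in R^\times$ be the scalars that $u$ induces on $\delta$ and on $\Delta_s$. They preserve the class of $\sT_s$, so $u_0\equiv u_1\pmod{a_s}$ by \eqref{ext}.

Generically, $b$ has two non-zero components: a scalar on $\delta\delta$, and a multiple of $\psi$ on $\Delta\Delta$. Comparing these components gives $u_0=1$ and $u_1=c'$. Thus $c'\in1+a_sR$. Since $\wh R^{\,\Gamma}=\K$, we conclude that $c'=1$.
\end{proof}

\begin{prop}\label{generic}
There is a unique $Q$-linear monoidal equivalence $\Psi:\sQ\to\sQ'$ that is given by $X\mapsto X'$ on objects, preserves the isomorphisms $\beta$ and the maps $\sI_\lambda\to\delta$, and satisfies $\Psi\circ\Xi_s=\Xi'_s$. Its extension to $\wh Q$ is $\Gamma$-equivariant.
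\end{prop}

\begin{proof}
By the splittings above, it suffices to treat the objects $\Delta_{\ul x}$. We imitate the construction of a Hecke algebra by commuting left and right operators \cite[\S7.2]{Hu}.

Use $\beta$ to identify all $\Delta_{\ul w}$, for reduced words of a given $w$, with one object $\Delta_w$. Define $r_{w,t}:\Delta_w\Delta_t\to\Delta_{wt}$ to be this identification if $wt>w$, and to be $\Delta_{wt}\psi_t$ if $wt<w$. Define $l_{s,w}:\Delta_s\Delta_w\to\Delta_{sw}$ symmetrically. We claim that
\begin{equation}\label{lr}
r_{sw,t}\circ(l_{s,w}\Delta_t)=l_{s,wt}\circ(\Delta_sr_{w,t}).
\end{equation}
Let $v$ be the shortest element of $\langle s\rangle w\langle t\rangle$. If $sv\ne vt$, then the lengths in $svt$ add. The left and right operations then act on different factors, and so commute. If $sv=vt$, then $v\alpha_t=\alpha_s$. For $w=v$, the claim is Lemma \ref{psi}(2). For $w=sv$, move all factors to the left of $\Delta_v$ by Lemma \ref{psi}(2); the claim becomes Lemma \ref{psi}(1).

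For a word $\ul x$, define $\nu_{\ul x}:\Delta_{\ul x}\to\Delta_x$ by applying the maps $r$ from left to right. By \eqref{lr} and induction on the length, applying the maps $l$ from right to left gives the same result. Hence the maps $\nu_{\ul y}^{-1}\circ\nu_{\ul x}$, for $x=y$, are stable under convolution with $\Delta_s$ on either side. They are also stable under composition, and they form bases of the Hom spaces. Sending each of them to its primed counterpart defines $\Psi$.

The listed morphisms generate $\sQ$, so $\Psi$ is unique, also over $\wh Q$. For $g\in\Gamma$, the functor $g\Psi g^{-1}$ has the same properties, because $\beta$, the maps $\sI_\lambda\to\delta$ and the functors $\Xi_s$ are motivic. So it equals $\Psi$.
\end{proof}

\subsection{Integral structures}
For Bott--Samelson objects $X$ and $Y$, the module $\Hom_B(X,Y)$ is a free $R$-lattice in $\Hom_\sQ(X,Y)$. Call $f\in\Hom_B(X,Y)$ \emph{common} if $\Psi(f)\in\Hom_B(X',Y')$. Common maps are closed under $R$-linear combinations, composition and convolution. They include the images under $\Xi_s$ of all maps for $SL_2$. Call a subset $J\subset\Sigma^\circ$ \emph{good} if
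\[\Psi\big(\Hom_B(\sT_{\ul x},\sT_{\ul y})\big)=\Hom_B(\sT'_{\ul x},\sT'_{\ul y})\]
for all words $\ul x,\ul y$ in $J$. In this subsection all objects are taken in Betti realization.

\begin{lem}\label{leaves}
Suppose that every two-element subset of $J$ that generates a finite group is good. Then $J$ is good. In particular, singletons are good.
\end{lem}

\begin{proof}
We prove the following claim by induction on the length of $\ul x$.
\begin{quote}
For every reduced word $\ul w$ in $J$, every map $\sT_{\ul x}\to\nabla_{\ul w}$ has the form $p_{\ul w}\circ f$ with $f$ common.
\end{quote}

For fixed $\ul x$, the claim depends only on $w$. To see this, let $\ul w,\ul w'$ be the two sides of a braid relation, and identify $\nabla_{\ul w}$ with $\nabla_{\ul w'}$. By Lemma \ref{flags} and Proposition \ref{hom}(3), $p_{\ul w}$ lifts along $p_{\ul w'}$. The lift is common by hypothesis. Any two reduced words are joined by braid moves, so this suffices.

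For the empty word the claim follows from Proposition \ref{hom}(3). Assume it for $X=\sT_{\ul x}$. Let $s\in J$, and let $\ul u$ be reduced with $us>u$. We first show that every map $g:X\to\nabla_{\ul u}\sT_s$ equals $(p_{\ul u}\sT_s)\circ f$ with $f$ common. Consider the triangle
\[\nabla_{\ul u}\to\nabla_{\ul u}\sT_s\to\nabla_{\ul us}.\]
Choose a common $f_1:X\to\sT_{\ul us}$ lifting the image of $g$ in $\Hom(X,\nabla_{\ul us})$. Then $g-(p_{\ul u}\sT_s)\circ f_1$ comes from a map $X\to\nabla_{\ul u}$, which has a common lift $f_0$. Take $f=f_1+(\sT_{\ul u}\eta_s)\circ f_0$.

By Lemma \ref{rankone}(2), every map $X\to\nabla_{\ul us}\sT_s$ then has the form $(p_{\ul us}\sT_s)\circ(\sT_{\ul u}d_s)\circ f$ with $f$ common. So for both $\ul w=\ul u$ and $\ul w=\ul us$, every map $X\to\nabla_{\ul w}\sT_s$ has a common lift $f':X\to\sT_{\ul w}\sT_s$. Under the duality $b_s$, such a map corresponds to
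\[p_{\ul w}\circ(\sT_{\ul w}b_s)\circ(f'\sT_s):X\sT_s\to\nabla_{\ul w}.\]
This proves the claim for $\ul xs$.

Taking $w=e$ shows that all maps $\sT_{\ul x}\to\delta$ are common. The evaluation and coevaluation maps of the $\sT_s$ are common, so all maps $\sT_{\ul x}\to\sT_{\ul y}$ are common. Exchanging the two pairs gives the opposite inclusion.
\end{proof}

\begin{lem}\label{dihedral}
A two-element subset $J\subset\Sigma^\circ$ that generates a finite group is good.
\end{lem}

\begin{proof}
The ring $R$ is a regular domain and both lattices are free. So it suffices to compare them after localizing at a prime $\mathfrak p$ of height one.

As in the proof of Lemma \ref{sign}, the roots of $\langle J\rangle$ belong to a reductive subgroup. Hence distinct positive roots $\alpha,\gamma$ of $\langle J\rangle$ have linearly independent coroots. The group ring $\Lambda[\X]$ is free over the group ring of $\Z\alpha^\vee\oplus\Z\gamma^\vee$, so $a_{\alpha^\vee},a_{\gamma^\vee}$ is a regular sequence in $R$. Thus at most one positive root $\alpha$ of $\langle J\rangle$ has $a_{\alpha^\vee}\in\mathfrak p$.

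For $y\in\langle J\rangle$, left convolution with $\Delta_y$ is a semilinear equivalence that commutes with $\Psi$. We may therefore replace $\mathfrak p$ by $y\mathfrak p$, and each $\sT_{\ul x}$ by $\Delta_y\sT_{\ul x}$. Choose $y$ and $u\in J$ so that $uy>y$, and so that no positive root of $\langle J\rangle$ other than $\alpha_u$ has $a_{\alpha^\vee}$ in the new prime $\mathfrak p$. Put $V=\{v\in\langle J\rangle:uv>v\}$.

Call an isomorphism in $\sQ$ \emph{admissible} if both it and its image under $\Psi$ come from isomorphisms in the Betti categories localized at $\mathfrak p$. Right convolution preserves admissibility. So does left convolution with $\sT_u$. Indeed, $u(f)\equiv f\pmod{a_u}$ for all $f\in R$, so $u\mathfrak p=\mathfrak p$ if $a_u\in\mathfrak p$; and we use left convolution with $\sT_u$ only in that case.

Let $v\in\langle J\rangle$ and $z\in J$. We have two kinds of admissible isomorphisms.
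\begin{enumerate}
\item If $v(a_z)\notin\mathfrak p$, then $\Delta_v\sT_z\cong\Delta_v\oplus\Delta_{vz}$. The isomorphism is built from $\eta_z$, the map $\Delta_z\to\sT_z$, the isomorphisms $\beta$, and, when $vz<v$, the map $\Xi_z(\psi_0)$. The cones that occur are killed by $v(a_z)$.
\item If $v(a_z)\in\mathfrak p$ and $v\in V$, then $v\alpha_z=\alpha_u$. Proposition \ref{phi} gives $\phi:\Delta_v\sT_z\cong\sT_u\Delta_v$. Its generic components are $1$ and $\beta$, so $\Psi(\phi)=\phi'$.
\end{enumerate}

If $a_u\notin\mathfrak p$, then (1) always applies, and $\Delta_y\sT_{\ul x}$ is admissibly isomorphic to a sum of objects $\Delta_v$. If $a_u\in\mathfrak p$ and $v\in V$, then in case (1) we have $vz\in V$. So by induction on the length of $\ul x$, the object $\Delta_y\sT_{\ul x}$ is admissibly isomorphic to a sum of objects $\sT_u^k\Delta_v$ with $v\in V$.

In either case there are no non-zero generic maps between summands with different $v$. For equal $v$, the maps $\sT_u^k\Delta_v\to\sT_u^m\Delta_v$ are identified with the maps $\sT_u^k\to\sT_u^m$. The functor $\Psi$ matches these lattices, because singletons are good.
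\end{proof}

\subsection{Motivic structures}

\begin{thm}\label{enriched}
For Bott--Samelson objects $X$ and $Y$ there are isomorphisms
\[\uHom(X,Y)\cong\uHom(X',Y')\]
in $\wh\sF$, compatible with identities, composition and convolution. They preserve the maps $\pi_s$, $\eta_s$ and $\sI_\lambda\to\delta$.
\end{thm}

\begin{proof}
By Lemmas \ref{leaves} and \ref{dihedral}, $\Sigma^\circ$ is good. The functor $\Psi$ also preserves the isomorphisms $(\sI_\lambda)_B\cong\delta_B$ of Lemma \ref{unit}(3). So it gives $R$-linear isomorphisms $\Hom_B(X,Y)\cong\Hom_B(X',Y')$.

By Proposition \ref{hom}, their reductions modulo $I_k$ are isomorphisms between the realizations of two objects of $\sF$. By Proposition \ref{generic} these are $\Gamma$-equivariant over $\K$. By Lemma \ref{flat} they lift uniquely to motivic isomorphisms. The compatibilities hold because realization is faithful on $\wh\sF$.
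\end{proof}

\section{Equivalence for the neutral block}

\begin{thm}\label{main}
Let $(\sG,\sL)$ and $(\sG',\sL')$ be pairs as in Section \ref{groups}, with an isomorphism of their endoscopic data. For every sheaf theory $D$ over any $S$, there is a $D(S)$-linear monoidal equivalence
\[\Psi_D:\ldl^\circ\xrightarrow{\ \sim\ }{}_{\sL'}D^\circ_{\sL'}\]
between the neutral blocks for $\sG$ and $\sG'$, with the following properties.
\begin{enumerate}
\item For $w\in W^\circ$, it sends $\Delta(w)_\sL$ to $\Delta(w)_{\sL'}$ and $\nabla(w)_\sL$ to $\nabla(w)_{\sL'}$.
\item On objects supported on $T$, it is tensor product with $\sL'\otimes\sL^{-1}$.
\item The $\Psi_D$ commute with base change in $S$ and with realization functors between sheaf theories.
\end{enumerate}
\end{thm}

We prepare the proof with three statements. Let $\sM^+\subset\Ind(\wh\sM)$ be the thick subcategory generated by $\sM$ and $\sA\otimes\delta$. It is monoidal.

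\begin{prop}\label{reconstruct}
There is an $\sA$-linear monoidal equivalence $\sM^+\simeq\sM'^+$ that restricts to $\sM\simeq\sM'$. It preserves the map $\delta\to A$ and the objects $\Delta_{\ul w}A$ and $\nabla_{\ul w}A$.
\end{prop}

\begin{proof}
Let $\mathbb T\subset\wh\sM$ be the full subcategory of objects $M\otimes X$, where $M\in\wh\sF$ and $X$ is a Bott--Samelson object. It is an $\wh\sF$-linear monoidal subcategory. By Proposition \ref{hom}(2),
\begin{equation}\label{maps}
\Map(M\otimes X,M_1\otimes Y)\simeq\Map\big(M,M_1\otimes\uHom(X,Y)\big).
\end{equation}
By Lemma \ref{flat} these spaces are discrete. So $\mathbb T$ is an ordinary category, and all of its structure is determined by the data compared in Theorem \ref{enriched}. Hence $\mathbb T\simeq\mathbb T'$ as $\wh\sF$-linear monoidal categories.

Let $\mathcal P(-)$ denote presheaves of spaces with Day convolution. The inclusion of $\mathbb T$ induces a colimit-preserving $\Ind(\wh\sA)$-linear monoidal functor
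\begin{equation}\label{recon}
\Ind(\wh\sA)\otimes_{\mathcal P(\wh\sF)}\mathcal P(\mathbb T)\to\Ind(\wh\sM).
\end{equation}
We claim that it is fully faithful. For a Bott--Samelson object $X$, the functor $-\otimes X:\wh\sF\to\mathbb T$ has the $\wh\sF$-linear right adjoint $\uHom(X,-)$. A linear adjunction survives both $\mathcal P(-)$ and extension of scalars. So the objects $M\otimes X$ with $M\in\wh\sA$ are compact generators of the source, and their mapping spaces are given by \eqref{maps}. Their images are compact and have the same mapping spaces, again by Proposition \ref{hom}(2). This proves the claim.

The images of \eqref{recon} for the two pairs are therefore monoidally equivalent. The equivalence preserves $\Delta_s$, which is the fiber of $\pi_s$, and $\nabla_s$, which is the cone of $\eta_s$. It also preserves $\delta\to A$, which is the convolution of the maps from $\delta$ to the cones of $\sI_{\lambda_j}\to\delta$. So the images contain $\sM^+$ and $\sM'^+$, and the equivalence restricts as stated.
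\end{proof}

\begin{lem}\label{algebra}
In $\sM^+$, the object $A$ has a unique algebra structure with the given unit. Each Tate twist $Y$ of $\Delta_{\ul w}A$ or $\nabla_{\ul w}A$ has a unique $A$-bimodule structure.
\end{lem}

\begin{proof}
By \eqref{mellin}, $\Map(A^k,A)\simeq\Map(\mu(A)^{\otimes k},\Lambda)$. Motivic cohomology vanishes in negative weights, so this space is the discrete set $\Lambda$. Restriction along the units identifies it with $\Map(\delta,A)$. Thus for each $k$, the space of maps $A^k\to A$ compatible with the units is contractible. Hence so is the space of algebra structures with the given unit.

In the same way $A^kYA^m\cong\mu(A)^{\otimes(k+m)}\otimes Y$, and restriction along the units gives $\Map(A^kYA^m,Y)\simeq\Map(Y,Y)=\Lambda$. This gives the second statement.
\end{proof}

For a small $\sA$-linear stable category $\mathcal X$, put $\mathcal X_D=D(S)\otimes_{\Ind(\sA)}\Ind(\mathcal X)$. Since $\sA$ is rigid, this construction preserves fully faithful functors. From now on $\sD$ refers to the theory $D$. Realization gives a monoidal functor $\sC_D\to\sD$.

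\begin{prop}\label{basechange}
The functor $\sM_D\to\sD$ is fully faithful.
\end{prop}

\begin{proof}
For $X\in\sM$, consider the internal Hom out of $X$, with values in $D(S)$, in both categories. It preserves colimits in $\sM_D$ by rigidity of $\sA$. It also does so in $\sD$. Indeed, for $X=\Delta_wA$ it is a twist of $\pr_*j_w^!$, where $j_w$ is the inclusion of the stratum. The functor $j_w^!$ preserves colimits by localization, since $*$-pushforwards do.

So it suffices to compare the values on the generators $M\otimes\Delta_wA$, for $M\in D(S)$. In $\sM_D$ the value is
\[M\otimes\rho\big(\mu(i^*(\Delta_w^{-1}X))\big)^\vee,\]
by the argument for \eqref{homformula}. That argument uses only \eqref{mellin} and the invertibility of the tower $\Delta_w$ with respect to $\delta$. Both hold in $D$. Since $\rho$ commutes with convolution, $i^*$ and $\mu$, the value in $\sD$ is the same.
\end{proof}

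\begin{proof}[Proof of Theorem \ref{main}]
We have colimit-preserving $D(S)$-linear monoidal functors
\[\sD\longleftarrow\sC_D\xrightarrow{\ L\ }\sM^+_D,\]
and both are fully faithful on the ideal $\sM_D$. They induce monoidal functors on $A$-bimodules. An $A$-bimodule $X$ in $\sC_D$ or in $\sM_D^+$ is a retract of $AX$, so it lies in $\sM_D$. Hence both of these bimodule categories are the category of modules for the monad $X\mapsto AXA$ on $\sM_D$. By Proposition \ref{basechange} and the definition of the neutral block, so is $\ldl^\circ$. We obtain a monoidal equivalence
\[\ldl^\circ\simeq\mathrm{Bimod}_A(\sM^+_D).\]

By Proposition \ref{reconstruct} and Lemma \ref{algebra}, there is an equivalence $\sM^+\simeq\sM'^+$ carrying the algebra $A$ to the algebra $A'$. This defines $\Psi_D$. Property (3) holds because this last equivalence does not depend on $D$.

We turn to (1). Let $\ul w$ be reduced. By \eqref{delta}, the underlying object of $\Delta(w)_\sL$ is $\Delta_{\ul w}A(-\ell^\circ(w))$. In any sheaf theory, \eqref{stalk} shows that $\Hom^*(K(\dot v)F,\nabla_{\ul w}A)=0$ for all $v\ne w$ in $W$ and all $F\in D(T)$. So $\nabla_{\ul w}A$ is the $*$-extension of its restriction to the stratum $w$. This restriction agrees with that of $\Delta_{\ul w}A$. Indeed, by Lemma \ref{inverse} the cone of $\Delta_{\ul w}\to\nabla_{\ul w}$ is built from objects $\Delta_vE$ with $\ell^\circ(v)<\ell^\circ(w)$. Thus $\nabla_{\ul w}A(-\ell^\circ(w))$ underlies $\nabla(w)_\sL$. Proposition \ref{reconstruct} matches these underlying objects, and Lemma \ref{algebra} matches their bimodule structures.

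For (2), restrict the construction to convolutions of the $\sI_\lambda$. On these, the isomorphisms of Theorem \ref{enriched} are induced by the monoidal functor $-\otimes\sL'\otimes\sL^{-1}$, as one sees in Betti realization. Now use the functoriality of \eqref{recon} in $\mathbb T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro}]
For the loop group of $G$, the set $\Phi_\sL^+$ consists of the positive affine roots whose finite part is a root of $H$. So its endoscopic datum is that of the loop group of $H$ with the trivial Kummer motive. Apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{real}]
In each of the three settings, $S$ is the spectrum of a field and the stabilizers are connected. So the constructible neutral block is the stable subcategory generated by the objects $M\otimes\Delta(w)_\sL$ with $M$ constructible. Its part in perverse degrees $\le0$ is generated under extensions by those with $M$ in degrees $\le0$. Hence $\Psi_D$ restricts to a t-exact equivalence. It matches the IC sheaves because they are the images of the maps $\Delta(w)_\sL\to\nabla(w)_\sL$.
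\end{proof}

Every rank one character sheaf on a split torus over $\mathbb F_q$ is the realization of a Kummer motive with $n=q-1$. So Corollary \ref{real}(1) covers all the pairs $(G,\sL)$ considered in \cite{Li}.

\section{Non-neutral blocks}

We now allow all components of the loop groups. Lemma \ref{prod} holds for the extended affine Weyl group, with the same proof.

Let $G=PSp_6$. Its cocharacter lattice is $\X=\Z^3+\Z\varpi$, where $\varpi=(\frac12,\frac12,\frac12)$, and its coroots are $\pm e_i\pm e_j$ and $\pm e_i$. Take $n=4$ and
\[\chi(\lambda)=\zeta_4^{\,2(\lambda_1+\lambda_2+\lambda_3)}.\]
The coroots killed by $\chi$ are the $\pm e_i\pm e_j$, so $H=PGL_4$. A single sign change inverts $\chi$. Hence the stabilizer of $\sL$ in the extended affine Weyl group of $G$ is exactly the extended affine Weyl group $\widetilde W_H$ of $H$. The strata that support objects of the two full Hecke categories are therefore indexed by the same group.

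\begin{prop}\label{counter}
Let $D$ be the theory of mixed Hodge modules with coefficients in $\K$, or the theory $\DM$ over any $S$ with a complex point. There is no $D(S)$-linear monoidal equivalence
\[D(\mathbf I_H\bsl\mathbf{H_K}/\mathbf I_H)\simeq\ldl\]
that matches the extensions by zero from the stratum $w$ for every $w\in\widetilde W_H$.
\end{prop}

\begin{proof}
Let $x\in\widetilde W_H$ be the element of $t^\varpi W^\circ$ that has length zero for $H$. It has order $4$ and preserves $\Phi^+_\sL$. The translation $t^\varpi$ has length $6$ for $G$ and length $3$ for $H$. So $x$ is the product of $t^\varpi$ and three reflections, and its length $\ell(x)$ for $G$ is odd.

On the side of $H$, the constant object on the stratum $x$ has fourth power equal to the unit. Its image under an equivalence would be, as a right $A$-module, of the form $M\otimes K(\dot x)A$ with $M\in D(S)$. By Lemma \ref{prod}, the fourth power of this image has underlying object
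\[M^{\otimes4}(2\ell(x))\otimes K(\dot x^4)A,\qquad\text{where }\dot x^4\in T(S_0).\]

Restrict to a complex point and take the Hodge realization. The stalk of $\sL$ at $\dot x^4$ becomes trivial, so $M^{\otimes4}\cong\K(-2\ell(x))$. Then $M$ is a Hodge structure of rank one over $\K$. The line $M\otimes_\K\C$ has a Hodge type $(p,p')$ with $p\in\Z$ and $4p=2\ell(x)$. This is impossible because $\ell(x)$ is odd.
\end{proof}

\end{document}
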